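\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Uniform Positivity of Power Spectra for Nonuniformly Expanding and Hyperbolic Maps with Integrable Return Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
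We prove that the power spectrum of a typical H\"older observable is bounded away from zero for every nonatomic system modelled by a Young tower with integrable return time. No higher moment, mixing or decay of correlations is assumed. The result covers all nonuniformly expanding maps and all ergodic hyperbolic SRB measures of diffeomorphisms. Moreover, every H\"older observable that is not periodic in time has positive spectrum outside a finite set of frequencies.

For intermittent maps with parameter $\gamma\in(0,1)$, we identify the exceptional observables exactly. We show that the spectrum exists and is continuous on $(0,2\pi)$ for all $C^\eta$ observables if and only if $\eta>(2\gamma-1)/(2\gamma+2)$, and we find its low frequency asymptotics for $\gamma\ge\frac12$. This answers questions of Gottwald and Melbourne.
\end{abstract}

\section{Introduction}

Suppose that $f:X\to X$ preserves a probability measure $\mu$. Given a real observable $v\in L^2(X)$, write $\bar v=\int_X v\,d\mu$ and $v_0=v-\bar v$, and set
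\[
S_n(\omega)=\frac1n\int_X\Bigl|\sum_{j=0}^{n-1}e^{ij\omega}v_0\circ f^j\Bigr|^2\,d\mu,\qquad \omega\in\T=\R/2\pi\Z .
\]
The \emph{power spectrum} is $S(\omega)=\lim_{n\to\infty}S_n(\omega)$. (For $\omega\neq0$, subtracting the mean has no effect on the limit.) The functions $S_n$ are the Fej\'er means of the spectral measure $\sigma_v$, whose Fourier coefficients are $\rho(j)=\int_X v_0\,v_0\circ f^{|j|}\,d\mu$. By the Fej\'er--Lebesgue theorem~\cite[Chapter~III]{Zygmund}, $S$ exists almost everywhere and is the density of the absolutely continuous part of $\sigma_v$ with respect to $d\nu=d\omega/2\pi$. Since the Fej\'er kernel is nonnegative,
\begin{equation}\label{eq-inf}
\inf_{n\ge1}\,\inf_{\omega\in\T}S_n(\omega)=\operatorname*{ess\,inf}_{\omega\in\T}S(\omega).
\end{equation}
We say that the spectrum is \emph{bounded below} if this number is positive.

A spectrum with power at all frequencies is a standard experimental signature of chaos. Ruelle~\cite{Ruelle86} described the analytic structure of $S$ for Axiom~A systems. Lower bounds for typical observables were proved by Melbourne and Gottwald under exponential decay of correlations~\cite{MG08}, and then for nonuniformly expanding maps with summable polynomial decay~\cite{GM16}. For general stationary processes there are limit theorems at almost every frequency~\cite{PW10}, but these do not give lower bounds. We show here that decay of correlations is not needed.

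The basic examples are the intermittent maps of~\cite{PM80,LSV99},
\begin{equation}\label{eq-LSV}
f(x)=\begin{cases}x(1+2^\gamma x^\gamma), & 0\le x<\frac12,\\ 2x-1, & \frac12\le x\le1,\end{cases}
\qquad \gamma\in(0,1),
\end{equation}
with absolutely continuous invariant probability measure $d\mu=h\,dx$. Their correlations are in general nonsummable when $\gamma\ge\frac12$. Put
\[
\beta=\frac1\gamma,\qquad \eta_c=\frac{2\gamma-1}{2\gamma+2},\qquad
L(\omega)=\begin{cases}2h(\frac12)\log(1/|\omega|), & \gamma=\frac12,\\[2pt]
\frac12h(\frac12)\gamma^{-\beta}\,\Gamma(1-\beta)\cos(\frac{\pi\beta}2)\,|\omega|^{\beta-2}, & \gamma>\frac12.\end{cases}
\]
We write $C^\eta$ for the Banach space of real $\eta$-H\"older observables. The word ``typically'' means outside a closed set of infinite codimension, in the sense of Definition~\ref{def-typ} below.

\begin{thm}\label{thm-LSV}
Let $f$ be the map~\eqref{eq-LSV} and let $v\in C^\eta$, where $\gamma\in(0,1)$ and $\eta\in(0,1]$ are arbitrary.
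\begin{itemize}
\item[(a)] The spectrum is typically bounded below. It fails to be bounded below if and only if
\begin{equation}\label{eq-cob}
v_0=e^{i\omega}\chi\circ f-\chi
\end{equation}
for some $\omega\in\T$ and some $\eta$-H\"older function $\chi:[0,1]\to\C$. In particular, it is bounded below whenever $v(0)\neq v(1)$.
\item[(b)] If $\eta>\eta_c$, then $S_n$ converges locally uniformly on $(0,2\pi)$. Thus $S$ exists at every point of $(0,2\pi)$ and is continuous there.
\item[(c)] If $\eta\le\eta_c$, then for a residual set of $v\in C^\eta$, the function $S$ is essentially unbounded on every interval, and $S_n(\omega)\to\infty$ for a residual set of $\omega$.
\item[(d)] Let $\gamma\ge\frac12$ and $v(0)\neq\bar v$. Then $\liminf_{n\to\infty}S_n(\omega)\ge cL(\omega)$ for some $c>0$ and all small $\omega\ne0$. If in addition $\eta>\eta_c$, then
\[
S(\omega)\sim(v(0)-\bar v)^2L(\omega)\quad\text{as $\omega\to0$}.
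\]
\end{itemize}
\end{thm}

\begin{rmk}
The connection between intermittency and power laws at low frequency goes back to~\cite{Manneville80}; see~\cite{BH07} for a study of several intermittent maps. The exponent in~(d) is the one suggested by the correlation asymptotics of~\cite{Sarig02,Gouezel04} for observables supported away from~$0$.
\end{rmk}

\subsection{The results in~\cite{GM16} for nonuniformly expanding maps}

The closest earlier work is~\cite[Theorem~2.3]{GM16}. It concerns nonuniformly expanding maps whose return time $r$ satisfies an aperiodicity condition. If $r\in L^{2+\eps}$, the spectrum is shown to be typically bounded below. If $r\in L^{1+\eps}$ and the induced observable satisfies moment and continuity conditions, then $S$ is shown to agree almost everywhere with a continuous function on $(0,2\pi)$ that typically has no zeros. For the maps~\eqref{eq-LSV} with $\gamma\ge\frac12$, these conditions are verified when $\eta>(3\gamma-1)/2$. This bound tends to $1$ as $\gamma\to1$, whereas $\eta_c<\frac14$.

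Three matters are left open in~\cite[Remark~2.4]{GM16}: a uniform lower bound without the assumption $r\in L^{2+\eps}$, continuity of $S$ at rational angles, and divergence of $S$ at $\omega=0$. We settle the first two in general, and the third for the maps~\eqref{eq-LSV}.

\subsection{Systems with integrable return time}

An ergodic measure for a diffeomorphism is called \emph{hyperbolic} if its Lyapunov exponents are nonzero and both signs occur.

\begin{thm}\label{thm-gen}
Suppose that $\mu$ is nonatomic and that one of the following holds.
\begin{itemize}
\item[(i)] $(f,\mu)$ is modelled by a Young tower, expanding or hyperbolic, with integrable return time.
\item[(ii)] $f$ is a $C^{1+\eps}$ diffeomorphism of a closed manifold, and $\mu$ is an ergodic hyperbolic measure that is either an SRB measure or an equilibrium state of a H\"older potential.
\end{itemize}
Then for every $\eta\in(0,1]$, the spectrum of $v\in C^\eta$ is typically bounded below. Moreover, for every $v\in C^\eta$, either $v\circ f^q=v$ a.e.\ for some $q\ge1$, or $\liminf_{n\to\infty}S_n(\omega)>0$ for all but finitely many $\omega\in\T$.
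\end{thm}

As in~\cite{MG08,GM16}, the obstructions to vanishing are analytic functions of $\omega$ obtained by summing along orbits asymptotic to a periodic orbit. Those papers reach the obstructions through a cohomological equation, and need continuity of $S$ to obtain a uniform bound. We instead bound $S$ from below directly by a power of the obstruction. Exchanging two pieces of itinerary with the same duration yields a test function whose correlations with all H\"older observables are summable, however slowly the system mixes. The Cauchy--Schwarz inequality then gives the bound. This last step is in the spirit of the Cram\'er--Rao and Chapman--Robbins inequalities~\cite{CR51}; compare also the variance bounds for Gibbs point processes in~\cite{DF24}. Our regularity results use the twisted transfer operators of operator renewal theory~\cite{Sarig02,Gouezel04}.

Section~\ref{sec-tower} describes the class of systems, states the main result, Theorem~\ref{thm-main}, and derives Theorems~\ref{thm-LSV} and~\ref{thm-gen} from it. Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-main}. We write $s\ll t$ for $s\le Ct$, and $s\asymp t$ for $s\ll t\ll s$.

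\section{Nonuniformly expanding and hyperbolic maps}\label{sec-tower}

Let $\alpha$ be a finite or countable alphabet and let $F$ be the left shift on $\Sigma=\alpha^\Z$. For $\theta\in(0,1)$, set $d_\theta(y,y')=\theta^{s(y,y')}$, where $s(y,y')=\min\{|n|:y_n\ne y'_n\}$ is the separation time. Given a word $w$ of length $|w|$, let $[w]$ be the cylinder of sequences that read $w$ starting at coordinate $0$. Define the bijection $\iota_w:\Sigma\to[w]$ by inserting $w$ at the origin:
\[
\iota_wy=\cdots y_{-2}\,y_{-1}\,.\,w\,y_0\,y_1\cdots .
\]

Let $m$ be an $F$-invariant \emph{Gibbs} probability measure. By this we mean that the conditional probability of $y_0$ given $(y_n)_{n\ge1}$ is a positive function $g(y)$ of $(y_n)_{n\ge0}$, and that $|\log g(y)-\log g(y')|\le Cd_\theta(y,y')$ whenever $y_0=y_0'$. Such a measure is mixing and has full support. Writing $g_w=\prod_{j=0}^{|w|-1}g\circ F^j\circ\iota_w$, we have the usual distortion estimates, uniformly in the words $w,w'$:
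\begin{equation}\label{eq-Gibbs}
g_w\asymp m[w],\qquad |g_w(y)-g_w(y')|\ll m[w]\,d_\theta(y,y'),\qquad m[ww']\asymp m[w]\,m[w'].
\end{equation}

Let $r:\alpha\to\Z^+$. We write $r(y)=r(y_0)$ for sequences and $r(w)=\sum_jr(w_j)$ for words. Our only assumption on $r$ is that
\[
\bar r=\int_\Sigma r\,dm<\infty .
\]
The tower is $\Delta=\{(y,\ell):y\in\Sigma,\ 0\le\ell<r(y)\}$, and we identify $y$ with $(y,0)$. The tower map is $T(y,\ell)=(y,\ell+1)$, where $(y,r(y))$ stands for $(Fy,0)$. It is invertible and preserves the ergodic probability measure $\mu_\Delta=(m\times\text{counting})/\bar r$.

Let $(X,d)$ be a bounded separable metric space. Since H\"older functions extend to the completion, we may take $X$ to be complete.

\begin{defn}\label{def-tower}
The system $(f,\mu)$ is \emph{modelled by a Young tower} if there is a map $\pi:\Delta\to X$ with $\pi_*\mu_\Delta=\mu$ and $f\circ\pi=\pi\circ T$ a.e., such that
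\begin{equation}\label{eq-pi}
d(\pi(y,\ell),\pi(y',\ell))\le Cd_\theta(y,y')\quad\text{whenever $y_0=y_0'$ and $0\le\ell<r(y)$},
\end{equation}
and such that one of the following holds:
\begin{itemize}
\item[(E)] $\pi(y,\ell)$ does not depend on $(y_n)_{n<0}$.
\item[(H)] For some $a\in\alpha$, the identity $f\circ\pi=\pi\circ T$ holds at each point $(y,\ell)$ such that $y_n=a$ for all but finitely many $n$.
\end{itemize}
\end{defn}

Condition (H) is automatic if $\pi$ is a semiconjugacy everywhere, as in the usual coding of the hyperbolic towers of~\cite{Young98}.

Condition (E) covers the nonuniformly expanding maps of~\cite{Young99} and~\cite[Section~2]{GM16}. There, $\alpha$ is a partition of a set $Y\subset X$ and $r$ is integrable. The maps $f^{r(b)}:b\to Y$, $b\in\alpha$, are uniformly expanding bijections mod~$0$ whose inverses have uniformly log-H\"older Jacobians. Also $d(f^\ell x,f^\ell x')\le Cd(f^{r(b)}x,f^{r(b)}x')$ for $x,x'\in b$ and $\ell<r(b)$. The law of the itinerary under the invariant measure of the induced map is then Gibbs. For $x$ with itinerary $(y_n)_{n\ge0}$, put $\pi(y,\ell)=f^\ell x$. This satisfies~\eqref{eq-pi} on a set of full measure, and extends to $\Delta$ by continuity.

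Fix $\eta\in(0,1]$. For $\phi:\Delta\to\R$, let $\|\phi\|_\theta=|\phi|_\infty+|\phi|_\theta$, where $|\phi|_\theta$ is the supremum of $|\phi(y,\ell)-\phi(y',\ell)|/d_\theta(y,y')$ over all $\ell$ and all $y\ne y'$ with $y_0=y_0'$. After increasing $\theta$, the lift $\hat v=v\circ\pi$ satisfies $\|\hat v\|_\theta\ll\|v\|_{C^\eta}$.

Fix also a symbol $a$, which is arbitrary in case (E) and is the given symbol in case (H). Let $\ba\in\Sigma$ be the constant sequence with entries $a$, and let $q=r(a)$. Let $\cW$ be the set of nonempty words $w$ such that $q$ divides $r(w)$. Every word is a prefix of a word in $\cW$, since it can be repeated $q$ times. For $w\in\cW$, let $w^*=a\cdots a$ be the word with $r(w^*)=r(w)$, and define
\[
\delta^w_j(\phi,y)=\phi(T^j\iota_wy)-\phi(T^j\iota_{w^*}y),\qquad j\in\Z,\ y\in\Sigma.
\]
Partition $\Z$ into consecutive intervals $\dots,I_{-2}(y),I_{-1}(y),I_*,I_0(y),I_1(y),\dots$, where $I_*=[0,r(w))$ and $I_n(y)$ has length $r(y_n)$.

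\begin{prop}\label{prop-delta}
$\sum_{j\in I_n(y)}|\delta_j^w(\phi,y)|\le|\phi|_\theta\,\theta^{|n|}r(y_n)$ for all $n\in\Z$ and $y\in\Sigma$.
\end{prop}

\begin{proof}
Since $r(w)=r(w^*)$, both orbits climb the column of the symbol $y_n$ during $I_n(y)$, and they are on the same level at each time. The two base sequences agree in all coordinates $\ge-n$ if $n\ge0$, and in all coordinates $<|n|$ if $n<0$. So their separation time is at least $\max\{1,|n|\}$.
\end{proof}

In particular $\delta_j^w(\hat v,\ba)=O(\theta^{|j|/q}\|v\|_{C^\eta})$ for fixed $w$. Hence the \emph{homoclinic sum}
\[
H_w(v,\omega)=\sum_{j\in\Z}e^{ij\omega}\delta^w_j(\hat v,\ba)=\sum_{j\in\Z}e^{ij\omega}\bigl(\hat v(T^j\iota_w\ba)-\hat v(T^j\ba)\bigr)
\]
is linear in $v$, analytic in $\omega$, and jointly continuous on $C^\eta\times\T$. For $w,w'\in\cW$ we have
\begin{equation}\label{eq-diff}
H_{ww'}(v,\omega)-H_{w^*w'}(v,\omega)=\sum_{j\in\Z}e^{ij\omega}\delta_j^w(\hat v,\iota_{w'}\ba).
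\end{equation}
The exceptional observables will be contained in
\begin{equation}\label{eq-B}
B=\bigcup_{\omega\in\T}B_\omega,\qquad B_\omega=\{v\in C^\eta:H_w(v,\omega)=0\text{ for all }w\in\cW\}.
\end{equation}

\begin{defn}\label{def-typ}
A closed set $B\subset C^\eta$ has \emph{infinite codimension} if for every $N\ge1$ there is an $N$-dimensional subspace $E_N\subset C^\eta$ with the following property. For every $k\ge0$ and every Lipschitz map $t\mapsto v_t$ from $[0,1]^k$ to $C^\eta$, the set
\[
\{u\in E_N:\ v_t+u\in B\text{ for some }t\}
\]
has Hausdorff dimension at most $k+1$. A property holds \emph{typically} if it holds outside such a set $B$.
\end{defn}

Thus a typical property holds on an open dense set. It also holds along the whole of any finite-parameter Lipschitz family after an arbitrarily small translation. Remark~\ref{rmk-typ} explains why one cannot ask for $B$ to be a single subspace.

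Finally, define the induced observable $V_\omega(y)=\sum_{\ell=0}^{r(y)-1}e^{i\ell\omega}\hat v_0(y,\ell)$, and
\[
A(\omega)=\int_\Sigma|V_\omega|^2\,dm\in[0,\infty],\qquad
\cE(\omega)=\int_\Sigma\min\{1,|\omega|r(y)\}\sum_{\ell=0}^{r(y)-1}|\hat v_0(y,\ell)|\,dm(y).
\]
Let $q_0=\gcd\{r(b):b\in\alpha\}$ and $\Omega=\{\omega\in\T:e^{iq_0\omega}\ne1\}$. If $q_0=1$, then $\Omega=(0,2\pi)$.

\begin{thm}\label{thm-main}
Suppose that $(f,\mu)$ is modelled by a Young tower, and let $v\in C^\eta$.
\begin{itemize}
\item[(a)] If $v\notin B$, then the spectrum is bounded below. If $\mu$ is nonatomic, then $B$ is a closed set of infinite codimension and each $B_\omega$ is a closed subspace of infinite codimension.
\item[(b)] Either $v\circ f^q=v$ a.e., or there is a nonzero trigonometric polynomial $p$ such that $\liminf_{n\to\infty}S_n(\omega)\ge|p(\omega)|^2$ for all $\omega\in\T$.
\item[(c)] On $\Omega$, the measure $\sigma_v$ is absolutely continuous with lower semicontinuous density
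\[
\tilde S=(A+R)/\bar r,
\]
where $R:\Omega\to\R$ is continuous and $R(\omega)=O(1+\cE(\omega)^2/|\omega|)$ as $\omega\to0$. We have $\liminf_{n\to\infty}S_n\ge\tilde S$ everywhere on $\Omega$. On any open subset of $\Omega$ where $A$ is finite and continuous, $S_n\to\tilde S$ locally uniformly.
\end{itemize}
\end{thm}

\begin{rmk}
(i) The aperiodicity assumption of~\cite{GM16} implies that $q_0=1$ and that $\mu$ is nonatomic. So part~(a) extends the lower bound in~\cite[Theorem~2.3(a)]{GM16} from $r\in L^{2+\eps}$ to $r\in L^1$, which is the condition for the tower to have finite measure.

(ii) Part~(c) shows that, of the hypotheses in~\cite[Theorem~2.3(b)]{GM16}, only the continuity of $\omega\mapsto V_\omega\in L^2$ on $(0,2\pi)$ is needed for continuity of $S$. (This hypothesis is unaffected by centering $v$.) The convergence holds at rational angles too, which proves the conjecture in~\cite[Remark~2.4(iv)]{GM16}. By Theorem~\ref{thm-LSV}(c), the hypothesis cannot be dropped.
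\end{rmk}

\subsection{Application to intermittent maps}

Let $f$ be as in~\eqref{eq-LSV}. Denote its inverse branches by $\tau_0:[0,1]\to[0,\frac12]$ and $\tau_1(x)=(1+x)/2$. The first return map to $Y=[\frac12,1]$ gives a tower of type (E) with $\alpha=\Z^+$ and $r(n)=n$, where the symbol $n$ corresponds to the branch $\tau_1\tau_0^{n-1}$. Writing $x=\pi(Fy)\in Y$, we have
\[
\pi(y,0)=\tau_1\tau_0^{r(y)-1}x,\qquad \pi(y,r(y)-k)=\tau_0^kx\quad(1\le k<r(y)).
\]
We take $a=1$, so that $q=q_0=1$ and $\cW$ contains all nonempty words.

Let $x_k=\tau_0^k(1)$ and $X_k=\tau_0^kY=[x_{k+1},x_k]$. We use the following standard facts~\cite{LSV99,Young99,Gouezel04}. The density $h$ is continuous and positive on $(0,1]$. Also $x_k\sim\frac12(\gamma k)^{-\beta}$, and $(\tau_0^k)'\asymp|X_k|\asymp k^{-1-\beta}$ on $Y$. Since $\{r>n\}$ corresponds to $\tau_1[0,x_n]$ and $\bar r=1/\mu(Y)$,
\begin{equation}\label{eq-tail}
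m(r>n)\sim\tfrac14\bar r\,h(\tfrac12)(\gamma n)^{-\beta}.
\end{equation}
In particular, $\int r^p\,dm<\infty$ if and only if $p<\beta$. Note also that $\eta>\eta_c$ is equivalent to $1-\eta(1+\beta)<\beta/2$.

For $\omega\neq0$, put $u=v-v(0)$ and write $V_\omega=v_0(0)D_\omega+U_\omega$, where
\[
D_\omega=\frac{1-e^{i\omega r}}{1-e^{i\omega}},\qquad
U_\omega(y)=u(\pi y)+e^{i\omega r}\sum_{k=1}^{r-1}e^{-ik\omega}u(\tau_0^kx).
\]

\begin{prop}\label{prop-U}
If $\eta(1+\beta)<1$, then $|U_\omega|\ll r^{1-\eta\beta}\min\{1,(|\omega|r)^{-\eta}\}$, uniformly in $0<|\omega|\le\pi$.
\end{prop}

\begin{proof}
Let $u_k=u(\tau_0^kx)$. Then $|u_k|\ll k^{-\eta\beta}$, so $|U_\omega|\ll r^{1-\eta\beta}$. This suffices when $|\omega|r\le\pi$.

If $|\omega|r>\pi$, we shift by half a period, as in the classical estimate for Fourier coefficients of H\"older functions. Let $j=\lfloor\pi/|\omega|\rfloor$. Then $1\le j<r$ and $|1-e^{ij\omega}|\ge1$, and
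\[
(1-e^{ij\omega})\sum_{k=1}^{r-1}e^{-ik\omega}u_k=\sum_{k=1}^{r-1-j}e^{-ik\omega}(u_k-u_{k+j})+\sum_{k=r-j}^{r-1}e^{-ik\omega}u_k-\sum_{k=1}^je^{i(j-k)\omega}u_k .
\]
Since $|u_k-u_{k+j}|\ll(jk^{-1-\beta})^\eta$, the first sum on the right is $O(j^\eta r^{1-\eta(1+\beta)})$. The other two are $O(j^{1-\eta\beta})$, and $1\le j^{1-\eta\beta}\le j^\eta r^{1-\eta(1+\beta)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LSV}]
(a) The first assertion is Theorem~\ref{thm-main}(a). Suppose that the spectrum is not bounded below, so that $v\in B_\omega$ for some $\omega$. Set $v_1=v-v(1)$ and
\[
\chi=\sum_{k\ge1}e^{-ik\omega}v_1\circ\tau_1^k .
\]
The series converges in the $\eta$-H\"older norm, and $(v_1+\chi)\circ\tau_1=e^{i\omega}\chi$.

Apply~\eqref{eq-diff} with $w$ the single symbol $n$. The left side vanishes, as do the terms with $j\ge n$ on the right. Dividing by $e^{in\omega}$ and writing $x=\pi(\iota_{w'}\ba)$, we obtain
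\[
\sum_{k=1}^{n-1}e^{-ik\omega}v_1(\tau_0^kx)+e^{-i(n-1)\omega}\chi(\tau_0^{n-1}x)=\chi(x),\qquad n\ge1.
\]
Such points $x$ are dense in $Y$, so this holds for all $x\in Y$. Comparing the identities for $n$ and $n+1$ gives $(v_1+\chi)\circ\tau_0=e^{i\omega}\chi$ on $X_{n-1}$ for each $n$, and hence on $[0,1]$. Therefore $v_1=e^{i\omega}\chi\circ f-\chi$. If $\omega=0$, integration shows that $v_1=v_0$. If $\omega\neq0$, we obtain~\eqref{eq-cob} by adding a constant to $\chi$.

Conversely, \eqref{eq-cob} implies that $S_n(\omega)\le4|\chi|_\infty^2/n$. It also implies that $\chi\circ f$ is continuous at $\frac12$, so $\chi(0)=\chi(1)$. As $0$ and $1$ are fixed points, $v(0)=v(1)$.

\smallskip
(b) Decreasing $\eta$ if necessary, we may assume that $0<1-\eta(1+\beta)<\beta/2$. By Proposition~\ref{prop-U}, $|V_\omega|\ll r^{1-\eta(1+\beta)}\in L^2$, uniformly on compact subsets of $(0,2\pi)$. So $A$ is finite and continuous by dominated convergence, and Theorem~\ref{thm-main}(c) applies.

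\smallskip
(c) Fix $\omega\in(0,2\pi)$. Let $\zeta_k(x)=\dist(x,[0,1]\setminus X_k)^\eta$ and $u=\sum_{k\ge1}e^{ik\omega}\zeta_k$. The sets $\{\zeta_k>0\}$ are disjoint, so $u$ is $\eta$-H\"older. It vanishes on $\{0\}\cup Y$. If $r\ge2$ and $x=\pi(Fy)\in[\frac23,\frac56]$, then the function $U_\omega$ associated with $u$ satisfies
\[
|U_\omega|=\sum_{k=1}^{r-1}\zeta_k(\tau_0^kx)\gg\sum_{k=1}^{r-1}k^{-\eta(1+\beta)}\gg r^{1-\eta(1+\beta)}\ge r^{\beta/2}.
\]
By~\eqref{eq-Gibbs}, the condition on $x$ holds on a proportion of $\{r=n\}$ that is bounded below independently of $n$. Hence $U_\omega\notin L^2$. Since $D_\omega$ is bounded, either the real or the imaginary part of $u$ is an observable with $A(\omega)=\infty$.

It follows that $\{v:A(\omega)<\infty\}$ is a proper subspace of $C^\eta$. It is the union of the sets $\{v:A(\omega)\le M\}$, $M\in\Z^+$, which are closed by Fatou's lemma. So it is meagre. Thus for a residual set of $v$, we have $A=\infty$ on a fixed countable dense subset of $(0,2\pi)$. For such $v$, the set $\{\tilde S>M\}$ is open and dense for every $M$. Both claims now follow from $\liminf S_n\ge\tilde S$.

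\smallskip
(d) Here $1<\beta\le2$, and by symmetry we may take $\omega>0$. As $\omega\to0$,
\[
|D_\omega|_2^2\sim\frac2{\omega^2}\int_\Sigma(1-\cos\omega r)\,dm=\frac2\omega\int_0^\infty\sin(\omega t)\,m(r>t)\,dt\sim\bar rL(\omega).
\]
For $\beta<2$, the last step follows from~\eqref{eq-tail} by rescaling and dominated convergence, since $\int_0^\infty t^{-\beta}\sin t\,dt=\Gamma(1-\beta)\cos(\pi\beta/2)$. For $\beta=2$, the range $t\le1/\omega$ gives the logarithm and the range $t>1/\omega$ contributes $O(1)$.

Choose $s\in(\frac12(\beta-1),\beta-1)$. Then $\cE(\omega)\ll\omega^s\int r^{1+s}\,dm\ll\omega^s$, so
\[
R(\omega)=O(1+\omega^{2s-1})=o(L(\omega)).
\]

Suppose that $\eta>\eta_c$, and decrease $\eta$ as in~(b). For $\eps\in[0,\eta]$, Proposition~\ref{prop-U} gives $|U_\omega|\ll\omega^{-\eps}r^{1-\eta\beta-\eps}$. Hence $|U_\omega|_2\ll\omega^{-\eps}$ provided $\eps>1-\beta/2-\eta\beta$. We can choose such an $\eps$ with $\eps<1-\beta/2$ if $\beta<2$, and with $\eps=0$ if $\beta=2$. In both cases $|U_\omega|_2^2=o(L(\omega))$. Therefore $S(\omega)=\tilde S(\omega)\sim v_0(0)^2L(\omega)$.

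Finally, suppose that $\eta\le\eta_c$, so $\beta<2$ and $\eta(1+\beta)<1$. The set $\{1\le\omega r\le2\}$ has measure $\asymp\omega^\beta$. On this set, $|D_\omega|\gg\omega^{-1}$ and $|U_\omega|\ll\omega^{\eta\beta-1}$. Hence $A(\omega)\gg\omega^{\beta-2}$ for small $\omega$, and so $\tilde S(\omega)\gg L(\omega)$.
\end{proof}

\begin{rmk}\label{rmk-typ}
(i) The condition $v(0)\neq\bar v$ in~(d) is needed. If $v$ is Lipschitz and $v(0)=\bar v$, then $\sum_\ell|\hat v_0(y,\ell)|$ is bounded. So $A$ is bounded, $\cE(\omega)=O(|\omega|)$, and $S$ is bounded. Thus $r\notin L^2$ does not by itself force divergence at $\omega=0$.

(ii) In~\cite{GM16}, ``typically'' is described as lying outside one closed subspace of infinite codimension. This has to be read one frequency at a time. Indeed, let $u\in C^\eta$ with $u(0)=u(1)$; then $u\circ f$ has the same two properties. For $\omega\in(0,2\pi)$, the observable $u\circ f^2-2\cos\omega\;u\circ f+u$ equals $e^{i\omega}\chi\circ f-\chi$ with $\chi=e^{-i\omega}u\circ f-u$, so it has $S(\omega)=0$. As $u$ and $\omega$ vary, the span of these observables contains $u\circ f$, hence $u\circ f^2$, and hence $u$. So the exceptional observables span the whole hyperplane $\{v(0)=v(1)\}$.
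\end{rmk}

\subsection{Application to diffeomorphisms}

We use two known results about countable Markov shifts.

The first is the coding theorem of Sarig~\cite{Sarig13} for surfaces and Ben Ovadia~\cite{BO18} in general. Let $\mu$ be an ergodic hyperbolic measure for a $C^{1+\eps}$ diffeomorphism $f$ of a closed manifold $X$. Then there is a countable Markov shift $\sigma:\Lambda\to\Lambda$ and a H\"older map $\pi:\Lambda\to X$ with $\pi\circ\sigma=f\circ\pi$ everywhere. The map $\pi_*$ preserves the entropy of invariant probability measures, and $\mu=\pi_*\hat\mu$ for some ergodic $\hat\mu$. In addition, there is an invariant splitting $T_{\pi\xi}X=E^s(\xi)\oplus E^u(\xi)$ into stable and unstable spaces that is H\"older in $\xi\in\Lambda$~\cite[Proposition~6.1]{BO18}.

The second is due to Buzzi and Sarig~\cite{BS03}; see~\cite[Sections~3 and~4]{Sarig11} for the two-sided and nonmixing cases. Let $\hat\mu$ be an equilibrium state of a bounded H\"older potential with finite pressure on a transitive countable Markov shift. Then $\hat\mu$ has full support, and the conditional probability $\hat g(\xi)$ of $\xi_0$ given $(\xi_j)_{j\ge1}$ is positive. Moreover, for some $\theta<1$, we have $|\log\hat g(\xi)-\log\hat g(\xi')|\le C\theta^n$ whenever $n\ge2$ and $\xi_j=\xi_j'$ for $0\le j<n$.

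\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Case (i) is contained in Theorem~\ref{thm-main}(a,b). We reduce (ii) to (i), lifting $\mu$ as in~\cite{Sarig11}.

If $\mu$ is an equilibrium state of a H\"older potential $\Psi$, then $\hat\mu$ is an equilibrium state of $\Psi\circ\pi$, because $\pi_*$ preserves entropy. If $\mu$ is SRB, then by Ruelle's inequality and the entropy formula (see~\cite{LS82,BO21}), $\hat\mu$ is an equilibrium state of $-\log|\det(df|_{E^u})|$. Both potentials are bounded and H\"older on $\Lambda$, with finite pressure. Since $\hat\mu$ is ergodic, we may replace $\Lambda$ by a transitive component carrying $\hat\mu$.

Fix a state $e$. Let $\alpha$ be the set of first return loops at $e$, with $r$ the length of the loop. Then $\Delta$ is identified with the set of sequences visiting $e$ infinitely often in both directions. We take $m$ to be the normalised restriction of $\hat\mu$ to $\{\xi_0=e\}$. By Kac's formula, $\bar r<\infty$ and $\mu_\Delta=\hat\mu$.

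We have $g=\prod_{j=0}^{r-1}\hat g\circ\sigma^j$. If $y$ and $y'$ begin with the same $n\ge1$ loops, then the corresponding sequences agree in coordinates $0,\dots,r(y)+n-1$. Hence $|\log g(y)-\log g(y')|\le C\sum_{j<r(y)}\theta^{r(y)+n-j}\ll\theta^n$, and $m$ is Gibbs. After increasing $\theta$, the estimate~\eqref{eq-pi} follows from H\"older continuity of $\pi$. Condition (H) holds since $\pi$ is a semiconjugacy everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Subsection~\ref{sec-lower} bounds the spectrum from below in terms of the homoclinic sums, and Subsection~\ref{sec-B} shows that $B$ is small. The spectral density is computed in Subsection~\ref{sec-density}. These results are assembled in Subsection~\ref{sec-end}.

\subsection{A lower bound from homoclinic orbits}\label{sec-lower}

\begin{lemma}\label{lem-lower}
For every $v\in C^\eta$ and $w\in\cW$, there exist $c,K>0$ such that
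\[
\liminf_{n\to\infty}S_n(\omega)\ge c\,|H_w(v,\omega)|^K\quad\text{for all $\omega\in\T$}.
\]
\end{lemma}

In this subsection, constants may depend on $w$. We first compute the Jacobian of the insertion map.

\begin{prop}\label{prop-J}
For every word $w$ there is a function $J_w:\Sigma\to(0,\infty)$, with $\log J_w$ bounded and $d_\theta$-Lipschitz, such that $\int_{[w]}\phi\,dm=\int_\Sigma\phi\circ\iota_w\;J_w\,dm$ for all bounded measurable $\phi$.
\end{prop}

\begin{proof}
Define
\[
J_w(y)=g_w(y)\prod_{j\ge1}\frac{g(F^{-j}\iota_wy)}{g(F^{-j}y)} .
\]
The sequences $F^{-j}\iota_wy$ and $F^{-j}y$ agree in all coordinates $<j$. So the logarithm of the $j$th ratio is $O(\theta^j)$, and $\log J_w$ is bounded.

Suppose that $s(y,y')=n\ge1$. The ratios with $j\ge n$ contribute $O(\theta^n)$ to $\log J_w(y)-\log J_w(y')$, and so does $g_w$. For $j<n$, the sequences $F^{-j}y$ and $F^{-j}y'$ agree in coordinates $0,\dots,n+j-1$, and so do $F^{-j}\iota_wy$ and $F^{-j}\iota_wy'$. Since $g$ depends only on nonnegative coordinates, the $j$th ratio contributes $O(\theta^{n+j})$. Hence $\log J_w$ is Lipschitz.

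Given $(y_n)_{n\ge0}$, the conditional probability of $y_{-M},\dots,y_{-1}$ is $\prod_{j=1}^Mg(F^{-j}y)$. Write $\int_{[w]}\phi\,dm=\int(1_{[w]}\phi)\circ F^{-|w|}\,dm$, and condition both sides of the asserted identity on $(y_n)_{n\ge0}$. If $\phi$ depends only on the coordinates $\ge-M_0$, we find that the identity holds with the product truncated at any $M\ge M_0$. Let $M\to\infty$. Such functions $\phi$ determine a measure, so the result follows.
\end{proof}

Fix $w\in\cW$. For $N\ge1$, let $Z_N=\{y\in\Sigma:y_n=a\text{ for }|n|\le2N\}$, and define
\[
\kappa_{N,j}(\phi)=\frac1{m(Z_N)}\int_{Z_N}\delta^w_j(\phi,y)\,dm(y).
\]

\begin{prop}\label{prop-kappa}
Uniformly in $N\ge1$ and $\phi:\Delta\to\R$,
\[
\sum_{j\in\Z}|\kappa_{N,j}(\phi)|\ll\|\phi\|_\theta,\qquad
\sum_{j\in\Z}|\kappa_{N,j}(\phi)-\delta^w_j(\phi,\ba)|\ll\theta^N\|\phi\|_\theta .
\]
\end{prop}

\begin{proof}
The average of $r(y_n)$ over $Z_N$ equals $q$ if $|n|\le2N$. If $|n|>2N$, it is at most $C\bar r$, by the last estimate in~\eqref{eq-Gibbs}. The times $j\in I_*$ contribute at most $2r(w)|\phi|_\infty$ to the first sum. So the first bound follows from Proposition~\ref{prop-delta}.

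For the second bound, let $y\in Z_N$ and $|n|\le N$. Then $I_n(y)=I_n(\ba)$. For $j$ in this interval, $T^j\iota_wy$ and $T^j\iota_w\ba$ lie on the same level above sequences with separation time at least $2N-|n|$. For $j\in I_*$, the separation time is at least $2N$. The same holds with $w^*$ in place of $w$. So these times contribute
\[
O\Bigl(|\phi|_\theta\,\theta^{2N}+|\phi|_\theta\sum_{|n|\le N}\theta^{2N-|n|}\Bigr)=O(|\phi|_\theta\,\theta^N)
\]
to $\sum_j|\delta^w_j(\phi,y)-\delta^w_j(\phi,\ba)|$. The remaining times form the set $\bigcup_{|n|>N}I_n(y)=\bigcup_{|n|>N}I_n(\ba)$. By Proposition~\ref{prop-delta}, they contribute at most $|\phi|_\theta\sum_{|n|>N}\theta^{|n|}(r(y_n)+q)$. Now average over $y\in Z_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-lower}]
Define $\psi_N:\Delta\to\R$ to be zero off the base, and on the base set
\[
\psi_N=\frac{\bar r}{m(Z_N)}\Bigl\{1_{[w]}\,\Bigl(\frac{1_{Z_N}}{J_w}\Bigr)\circ\iota_w^{-1}-1_{[w^*]}\,\Bigl(\frac{1_{Z_N}}{J_{w^*}}\Bigr)\circ\iota_{w^*}^{-1}\Bigr\}.
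\]
By Proposition~\ref{prop-J}, for every bounded $\phi$,
\begin{equation}\label{eq-psi}
\int_\Delta\phi\circ T^j\;\psi_N\,d\mu_\Delta=\kappa_{N,j}(\phi),\qquad j\in\Z.
\end{equation}
The same proposition gives $\|\psi_N\|_\theta\ll\theta^{-2N}/m(Z_N)$, and we have $m(Z_N)\ge(\inf_{[a]}g)^{4N+1}$. Take $\phi=\psi_N$ in~\eqref{eq-psi} and use Proposition~\ref{prop-kappa}. We find $s>0$ such that
\begin{equation}\label{eq-auto}
\sum_{j\in\Z}\Bigl|\int_\Delta\psi_N\circ T^j\;\psi_N\,d\mu_\Delta\Bigr|\le\theta^{-sN}\quad\text{for all $N\ge1$}.
\end{equation}

Fix $\omega$ and $N$, and put
\[
\Phi_n=\sum_{j=0}^{n-1}e^{ij\omega}\hat v_0\circ T^j,\qquad \Psi_n=\sum_{j=0}^{n-1}e^{ij\omega}\psi_N\circ T^j .
\]
Then $|\Phi_n|_2^2=nS_n(\omega)$, while $|\Psi_n|_2^2\le n\theta^{-sN}$ by~\eqref{eq-auto}. Since $\kappa_{N,j}$ vanishes on constants, \eqref{eq-psi} and Proposition~\ref{prop-kappa} give
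\[
\frac1n\int_\Delta\Phi_n\overline{\Psi_n}\,d\mu_\Delta=\sum_{|j|<n}\Bigl(1-\frac{|j|}n\Bigr)e^{ij\omega}\kappa_{N,j}(\hat v)\ \longrightarrow\ G_N(\omega):=\sum_{j\in\Z}e^{ij\omega}\kappa_{N,j}(\hat v).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-CS}
\liminf_{n\to\infty}S_n(\omega)\ge\theta^{sN}|G_N(\omega)|^2\quad\text{for all $\omega\in\T$, $N\ge1$}.
\end{equation}

Write $H=H_w(v,\cdot)$. By Proposition~\ref{prop-kappa}, there is a constant $C_1>|H|_\infty$ such that $|G_N-H|_\infty\le C_1\theta^N$ for all $N$. If $H(\omega)\neq0$, let $N\ge1$ be least with $C_1\theta^N\le|H(\omega)|/2$. Then $|G_N(\omega)|\ge|H(\omega)|/2$ and $\theta^N\ge\theta|H(\omega)|/(2C_1)$. So~\eqref{eq-CS} yields the result with $K=2+s$.
\end{proof}

\subsection{The exceptional set}\label{sec-B}

\begin{lemma}\label{lem-B}
If $\mu$ is nonatomic, then the set $B$ in~\eqref{eq-B} is closed and has infinite codimension, and each $B_\omega$ is a closed subspace of infinite codimension.
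\end{lemma}

\begin{proof}
The sets $B_\omega$ and $B$ are closed because each $H_w$ is jointly continuous and $\T$ is compact. We must construct many independent obstructions. Some care is required, since $\pi$ need not be injective, and in case (E) it need not send homoclinic orbits to orbits of $f$.

\smallskip\noindent\emph{Step 1: Choice of orbits.}
In case (H), set $y^*=\ba$ and $\mathcal I_w=\Z$. In case (E), set $\mathcal I_w=\{j\in\Z:j\le r(w)\}$, and choose $y^*$ with $y^*_n=a$ for $n<0$ such that
\begin{itemize}
\item $f\circ\pi=\pi\circ T$ at $T^j\iota_wy^*$ for all $w\in\cW$ and $j<r(w)$, and
\item $\pi y^*$ is not a periodic point of $f$.
\end{itemize}
Almost every choice of $(y^*_n)_{n\ge0}$ has these properties. For the first, the null set where the semiconjugacy fails depends only on the level and the nonnegative coordinates, and prefixing any of the countably many finite words is nonsingular. For the second, periodic points form a null set because $\mu$ is ergodic and nonatomic.

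In both cases, $x_j^w=\pi(T^j\iota_wy^*)$, $j\in\mathcal I_w$, is an orbit of $f$. Define
\[
\tilde H_w(v,\omega)=\sum_{j\in\mathcal I_w}e^{ij\omega}\bigl(v(x^w_j)-v(x_j^{w^*})\bigr).
\]
By Proposition~\ref{prop-delta}, the $j$th term is $O(\theta^{|j|/q}\|v\|_{C^\eta})$.

We claim that $\tilde H_w(v,\omega)=0$ for $v\in B_\omega$. In case (H), this is clear since $\tilde H_w=H_w$. In case (E), apply~\eqref{eq-diff} with words $w'\in\cW$ that begin with longer and longer initial segments of $(y_n^*)_{n\ge0}$. Then $\iota_{w'}\ba\to y^*$. The terms with $j\ge r(w)$ vanish, and the others are $O(\theta^{|j|/q})$ uniformly in $w'$. The claim follows by dominated convergence.

\smallskip\noindent\emph{Step 2: Choice of perturbations.}
Let $K_w$ be the closure of $\{x_j^w:j\in\mathcal I_w\}$. As $|j|\to\infty$ in $\mathcal I_w$, the points $x_j^w$ approach the finite set $O=\{\pi T^j\ba:j\in\Z\}$. So $K_w$ is countable and compact, and its points outside $O$ are isolated. The set $K_*=K_{w^*}$ is independent of $w$ and contains $O$.

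A point outside $K_*$ occurs at most once in the sequence $(x^w_j)_{j\in\mathcal I_w}$. Indeed, a repeated point is periodic. In case (H), it then recurs at arbitrarily large times, and so lies in $O$. In case (E), its image $x^w_{r(w)}=\pi y^*$ would be periodic, which we excluded.

The points $T^j\iota_wy^*$ with $w\in\cW$ and $0\le j<r(w)$ are dense in $\Delta$. Since $\pi$ is continuous and $\mu$ is nonatomic, their images are not contained in any countable closed set. So we can choose inductively words $w_l\in\cW$ and points
\[
p_l=x^{w_l}_{j_l}\notin K_*\cup K_{w_1}\cup\dots\cup K_{w_{l-1}},\qquad l\ge1.
\]
Choose a Lipschitz function $u_l$ with $u_l(p_l)=1$ that vanishes on the closed set $(K_*\cup K_{w_1}\cup\dots\cup K_{w_l})\setminus\{p_l\}$. Then $\tilde H_{w_l}(u_l,\omega)=e^{ij_l\omega}$, and $\tilde H_{w_l}(u_{l'},\omega)=0$ for $l'>l$. Hence the matrix
\[
M(\omega)=\bigl(\tilde H_{w_l}(u_{l'},\omega)\bigr)_{1\le l,l'\le N}
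\]
is triangular and invertible for every $\omega$. It depends analytically on $\omega$.

\smallskip\noindent\emph{Step 3: Codimension.}
The space $E_N=\operatorname{span}\{u_1,\dots,u_N\}$ has dimension $N$ and meets each $B_\omega$ only at $0$. So $B_\omega$ has infinite codimension. If $v_t+\sum_l\xi_lu_l\in B_\omega$, then by Step~1,
\[
\xi=-M(\omega)^{-1}\bigl(\tilde H_{w_l}(v_t,\omega)\bigr)_{1\le l\le N}.
\]
The right side is a Lipschitz function of $(t,\omega)\in[0,1]^k\times\T$, so its image has Hausdorff dimension at most $k+1$.
\end{proof}

On a manifold, the functions $u_l$ can be taken to be $C^\infty$. So the spectrum is also bounded below for an open dense set of smooth observables.

\subsection{Relation between $A$ and the spectral measure}\label{sec-density}

\begin{lemma}\label{lem-density}
There is a continuous function $R:\Omega\to\R$ such that $\bar r\,d\sigma_v=(A+R)\,d\nu$ on $\Omega$. Moreover, $R(\omega)=O(1+\cE(\omega)^2/|\omega|)$ as $\omega\to0$.
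\end{lemma}

Let $\cF$ be the space of $d_\theta$-Lipschitz functions $\Sigma\to\C$ that depend only on $(y_n)_{n\ge0}$, with the Lipschitz norm $\|\cdot\|$. The transfer operator of the one-sided shift is $P\chi=\sum_{b\in\alpha}g_b\,\chi\circ\iota_b$. By~\eqref{eq-Gibbs},
\begin{equation}\label{eq-smooth}
\|P^j\chi\|\ll|\chi|_1\quad\text{if $\chi\in L^1$ depends only on $y_0,\dots,y_{j-1}$},
\end{equation}
uniformly in $j$. For $|z|\le1$, let $P_z\chi=P(z^r\chi)$. Set $\mathcal D=\{z\in\C:|z|\le1,\ z^{q_0}\neq1\}$. The next result is standard in operator renewal theory. We include a proof to make clear that $r\in L^1$ suffices.

\begin{prop}\label{prop-P}
The operator $I-P_z$ is invertible on $\cF$ for $z\in\mathcal D$, and its inverse is continuous in $z$. For $z=e^{i\omega}$ and $\omega\to0$, we have $\int(1-z^r)\,dm\sim-i\bar r\omega$ and
\[
\Bigl\|(I-P_z)^{-1}\xi-\frac{\int\xi\,dm}{\int(1-z^r)\,dm}\Bigr\|\ll\|\xi\|,\qquad\xi\in\cF.
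\]
\end{prop}

\begin{proof}
By~\eqref{eq-Gibbs}, $\|P_z-P_{z'}\|\ll\sum_bm[b]\,|z^{r(b)}-z'^{\,r(b)}|\le\bar r|z-z'|$. Also $\|P_z^n\chi\|\ll\theta^n\|\chi\|+|\chi|_1$, and the unit ball of $\cF$ is compact in $L^1$. So $P_z$ has essential spectral radius at most $\theta$ (see~\cite{AD01}), and $I-P_z$ is invertible as soon as it is injective.

Suppose that $P_z\chi=\chi$. If $|z|<1$, then $|\chi|_\infty\le|z||\chi|_\infty$, so $\chi=0$. If $|z|=1$, then $\int z^r\chi\,\overline{\chi\circ F}\,dm=|\chi|_2^2$. Hence $z^r\chi=\chi\circ F$ a.e., and everywhere by continuity. It follows that
\[
|\chi(y)-\chi(y')|=|\chi(\iota_wy)-\chi(\iota_wy')|\le\theta^{|w|}\|\chi\|
\]
for all words $w$, so $\chi$ is constant. If $\chi\neq0$, then $z^r\equiv1$, and so $z^{q_0}=1$. This proves the first statement. It also shows that $I-P$ is invertible on the functions of mean zero.

The asymptotics of $\int(1-z^r)\,dm$ follow by dominated convergence. Write $(I-P_z)^{-1}\xi=c+\chi_0$, with $c$ constant and $\int\chi_0\,dm=0$. Integrating $(I-P_z)(c+\chi_0)=\xi$ gives
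\[
c=\frac{\int\xi\,dm}{\int(1-z^r)\,dm}+O(\|\chi_0\|).
\]
On the other hand, $(I-P)\chi_0=\xi+(P_z-P)(c+\chi_0)$. Hence
\[
\|\chi_0\|\ll\|\xi\|+|\omega||c|+|\omega|\|\chi_0\|\ll\|\xi\|+|\omega|\|\chi_0\|,
\]
and so $\|\chi_0\|\ll\|\xi\|$ for small $\omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-density}]
For $j\ge0$, write
\[
\bar r\rho(j)=\int_\Sigma\sum_{\ell=0}^{r(y)-1}\hat v_0(T^\ell y)\,\hat v_0(T^{\ell+j}y)\,dm=\rho'(j)+\rho''(j),
\]
where $\rho'(j)$ collects the terms with $\ell+j<r(y)$. Note that $\rho''(0)=0$. By Parseval's identity and Fubini's theorem, $A\in L^1(\nu)$, and its Fourier coefficients are $\rho'(|j|)$. So the Poisson integral of the signed measure $\bar r\sigma_v-A\nu$ is $2\Re Q$, where $Q(z)=\sum_{j\ge1}\rho''(j)z^j$ for $|z|<1$.

We will show that $Q$ extends continuously to $\mathcal D$. Poisson integrals converge weakly to their boundary measures. Testing against continuous functions with compact support in $\Omega$ then gives the first statement, with $R(\omega)=2\Re Q(e^{i\omega})$.

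For $|z|\le1$, let
\[
V(y)=\sum_{\ell=0}^{r(y)-1}z^\ell\hat v_0(y,\ell),\qquad W(y)=\sum_{\ell=0}^{r(y)-1}z^{r(y)-\ell}\hat v_0(y,\ell).
\]
Sorting the terms of $Q$ by the number $n$ of returns to the base up to time $\ell+j$, we obtain
\[
Q(z)=\sum_{n\ge1}\int_\Sigma W\,z^{r(y_1)+\dots+r(y_{n-1})}\,V\circ F^n\,dm,\qquad|z|<1.
\]
Let $\Pi_ky$ be the sequence obtained from $y$ by replacing $y_n$ with $a$ for $|n|>k$. Set $V^0=V\circ\Pi_0$ and $V^k=V\circ\Pi_k-V\circ\Pi_{k-1}$ for $k\ge1$, and define $W^k$ in the same way. These functions depend only on $y_{-k},\dots,y_k$ and sum to $V$ and $W$ respectively. They satisfy $|V^k|,|W^k|\ll\theta^kr$ uniformly in $|z|\le1$. Thus
\[
Q=\sum_{k,l\ge0}\sum_{n\ge1}Q_{k,l,n},\qquad Q_{k,l,n}(z)=\int_\Sigma W^k\,z^{r(y_1)+\dots+r(y_{n-1})}\,V^l\circ F^n\,dm .
\]
By~\eqref{eq-Gibbs}, $\int r\,(r\circ F^n)\,dm\ll\bar r^2$ for $n\ge1$. So each $Q_{k,l,n}$ is continuous on the closed disk, and $|Q_{k,l,n}|\ll\theta^{k+l}|z|^{n-1}$. This also justifies the rearrangement.

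Next, put
\[
\tilde W^k=\bigl(z^{r(y_1)+\dots+r(y_k)}W^k\bigr)\circ F^k,\qquad
\tilde V^l=\bigl(z^{r(y_{-l})+\dots+r(y_{-1})}V^l\bigr)\circ F^l.
\]
These depend only on $y_0,\dots,y_{2k}$ and $y_0,\dots,y_{2l}$ respectively. Let $\xi^k=P^{2k+1}\tilde W^k$. Then $\|\xi^k\|\ll\theta^k$ by~\eqref{eq-smooth}, and $|\tilde V^l|_1\ll\theta^l$. By dominated convergence, $\xi^k$ and $\tilde V^l$ are continuous in $z$ in these norms. For $n>k+l$, composing the integrand of $Q_{k,l,n}$ with $F^k$ and using duality gives
\[
Q_{k,l,n}=\int_\Sigma\tilde V^l\,P_z^{\,n-k-l-1}\xi^k\,dm.
\]
Hence, for $|z|<1$,
\begin{equation}\label{eq-Q}
Q=\sum_{k,l\ge0}\Bigl\{\sum_{n=1}^{k+l}Q_{k,l,n}+\int_\Sigma\tilde V^l\,(I-P_z)^{-1}\xi^k\,dm\Bigr\}.
\end{equation}
By Proposition~\ref{prop-P}, the expression in braces is continuous on $\mathcal D$ and is $O((k+l+1)\theta^{k+l})$ on compact subsets of $\mathcal D$. This gives the required extension.

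Finally, let $z=e^{i\omega}$ with $\omega$ small. By~\eqref{eq-Q} and Proposition~\ref{prop-P},
\[
|Q(z)|\ll1+|\omega|^{-1}\Bigl|\sum_k\int\tilde W^k\,dm\Bigr|\,\Bigl|\sum_l\int\tilde V^l\,dm\Bigr|.
\]
We have
\[
\Bigl|\int\tilde W^k\,dm-\int W^k\,dm\Bigr|\le|\omega|\sum_{j=1}^k\int|W^k|\,r(y_j)\,dm\ll k\theta^k|\omega|,
\]
and similarly for $\tilde V^l$. So the two sums equal $\int W\,dm+O(|\omega|)$ and $\int V\,dm+O(|\omega|)$. Both integrals vanish when $z=1$, since $v_0$ has mean zero. They are therefore bounded in modulus by $2\cE(\omega)$. We conclude that $|Q(e^{i\omega})|\ll1+\cE(\omega)^2/|\omega|$.
\end{proof}

\subsection{Completion of the proof}\label{sec-end}

(a) Let $v\notin B$. By compactness of $\T$, finitely many of the functions $H_w(v,\cdot)$ have no common zero. By Lemma~\ref{lem-lower}, there exists $c>0$ with $\liminf_nS_n(\omega)\ge c$ for all $\omega$. By~\eqref{eq-inf}, $S_n(\omega)\ge c$ for all $n$ and $\omega$. The statements about $B$ and $B_\omega$ are Lemma~\ref{lem-B}.

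\smallskip\noindent
(b) Suppose that $H_w(v,\cdot)\not\equiv0$ for some $w$. Being analytic, this function has finitely many zeros $\omega_1,\dots,\omega_k$, each of finite order. By Lemma~\ref{lem-lower}, we can take $p(\omega)=\eps\prod_l(e^{i\omega}-e^{i\omega_l})^M$ with $M$ large and $\eps>0$ small.

Otherwise, all Fourier coefficients of all the functions $H_w(v,\cdot)$ vanish. That is, $\hat v(T^j\iota_w\ba)=\hat v(T^j\ba)$ for all $w\in\cW$ and $j\in\Z$. The right side has period $q$ in $j$, and the points $T^j\iota_w\ba$ are dense in $\Delta$. By continuity, $\hat v\circ T^q=\hat v$, and so $v\circ f^q=v$ a.e.

\smallskip\noindent
(c) The formula for the density and the bound on $R$ are Lemma~\ref{lem-density}. By Fatou's lemma, $A$ is lower semicontinuous, and hence so is $\tilde S$. The Fej\'er kernels are nonnegative, have integral one, and tend to zero uniformly outside every neighbourhood of $0$. Consequently $\liminf_nS_n(\omega)\ge c$ whenever $\tilde S\ge c$ near $\omega\in\Omega$, which gives $\liminf_nS_n\ge\tilde S$ on $\Omega$. For the same reason, $S_n\to\tilde S$ locally uniformly on any open subset of $\Omega$ where $\tilde S$ is finite and continuous. \qed

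\end{document}
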